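\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Computing the digits of algebraic numbers]{Superlinear lower bounds for computing the digits of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a real algebraic irrational number and let $b\geq 2$ be an integer. We study the cost of computing the $n$-th base-$b$ digit of $\xi$ from the binary expansion of $n$. We prove that read-once branching programs for this task have superlinear size, in whatever order they read their input. The same holds for arithmetic formulas and algebraic branching programs that compute the multilinear extension of the digit function, and circuits of bounded treewidth cannot compute the digits at all. These results come from a Diophantine theorem: if a long prefix of the expansion of $\xi$ is cut into a fixed number of blocks of comparable lengths, then the integers written in the blocks satisfy no fixed polynomial equation.
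\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The digits of an algebraic irrational number such as $\sqrt 2$ are expected to have no simple description. One way to make this precise is to ask how hard it is to compute a digit from its position. Fix an integer $b\geq 2$ and a real number $\xi\in(0,1)$ with base-$b$ expansion
$$\xi=\sum_{n\geq 0}a(n)b^{-n-1}.$$
For $\ell\geq 1$, the \emph{$\ell$-th digit function} of $\xi$ is the map $a_\ell:\{0,1\}^\ell\to\{0,\ldots,b-1\}$ given by
$$a_\ell(x_0,\ldots,x_{\ell-1})=a(x_0+2x_1+\cdots+2^{\ell-1}x_{\ell-1}).$$

Questions about the complexity of these digits go back to Hartmanis and Stearns \cite{HS} and to Cobham \cite{Cob}. Adamczewski and Bugeaud \cite{AB} proved that no finite automaton computes the digits of an algebraic irrational number. Adamczewski, Cassaigne and Le Gonidec \cite{ACL} extended this to deterministic pushdown automata that read the position starting from its most significant digit. In the other direction, Datta and Pratap \cite{DP} placed the problem in the counting hierarchy, and Allender, Balaji, Datta and Pratap \cite{ABDP} sharpened that upper bound. The search for lower bounds is posed in \cite{DP} as follows.
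\begin{quote}
\emph{We leave the possibility of proving non-trivial lower bounds for the problem of computing the bits of an algebraic number given the bit position in binary, as our main open question.}
\end{quote}

In this paper, we answer this question for three standard non-uniform models of computation.

A \emph{branching program} is a directed acyclic graph with one source, whose sinks are labelled by digits. Every other vertex is labelled by a variable $x_i$ and has two outgoing edges, labelled $0$ and $1$. An input determines a path from the source to a sink, and the label of that sink is the output. The program is \emph{read-once} if no variable occurs twice on a path; see Wegener's book \cite{Weg}. Different paths may read the variables in different orders. An automaton that reads binary expansions gives read-once programs with $O(\ell)$ vertices, so every rational number has such programs.

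\begin{thm}\label{thmBP}
If $\xi$ is algebraic and irrational, and $s(\ell)$ is the least number of vertices in a read-once branching program for $a_\ell$, then $s(\ell)/\ell\to\infty$.
\end{thm}

For algebraic models we need no restriction on how often a variable is read. Let $f_\ell\in\Z[x_0,\ldots,x_{\ell-1}]$ be the unique multilinear polynomial that agrees with $a_\ell$ on $\{0,1\}^\ell$.

\begin{thm}\label{thmABP}
If $\xi$ is algebraic and irrational, and $s(\ell)$ is the least size of an arithmetic formula or an algebraic branching program over $\C$ for $f_\ell$, then $s(\ell)/\ell\to\infty$.
\end{thm}

Both statements follow from a lower bound for determinantal representations of $f_\ell$ (Theorem \ref{thmdet}). The third model allows circuits of any size, with arbitrary gates of fan-in at most two, and restricts only their shape.

\begin{thm}\label{thmTW}
If $\xi$ is algebraic and irrational, then the least treewidth of a circuit for $a_\ell$ over a fixed finite alphabet tends to infinity with $\ell$.
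\end{thm}

These bounds are ineffective, and we obtain no rate of growth. They do not apply to unrestricted Boolean circuits or branching programs, for which the question of Datta and Pratap remains open.

The results of \cite{AB,ACL} rest on a criterion of Adamczewski, Bugeaud and Luca \cite{ABL}: for each $\varepsilon>0$ and all large $N$, the first $N$ digits of an algebraic irrational number do not contain two occurrences of a word of length at least $\varepsilon N$. A machine with few states that reads the leading bits of the position first produces such a repetition, because two choices of those bits lead to the same state. This argument is lost when the order of reading is free. For example, when $\ell$ is even, a read-once program of linear size computes
$$x_0x_{\ell-1}+x_1x_{\ell-2}+\cdots+x_{\ell/2-1}x_{\ell/2}\pmod 2,$$
and here the $2^{\ell/2}$ choices of the leading $\ell/2$ bits give pairwise different blocks of values. What a small program does force is a polynomial relation, in general nonlinear, between the blocks. Our main Diophantine result excludes every such relation.

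For integers $0=n_0<n_1<\cdots<n_M$, write $\bn=(n_1,\ldots,n_M)$, and let $B_i(\bn)$ be the integer whose base-$b$ digits are $a(n_{i-1}),\ldots,a(n_i-1)$.

\begin{thm}\label{thmblocks}
Let $\xi$ be algebraic and irrational, let $\varepsilon>0$, and let $P\in\C[X_1,\ldots,X_M]$ be nonzero. Then only finitely many $\bn$ satisfy both $P(B_1(\bn),\ldots,B_M(\bn))=0$ and $n_i-n_{i-1}\geq\varepsilon n_M$ for $1\leq i\leq M$.
\end{thm}

The repetition criterion corresponds to the polynomials $X_i-X_j$. In Theorem~\ref{thmsize} we prove more: when $P$ has rational coefficients, there is almost no cancellation between its terms.

Theorem \ref{thmblocks} also gives explicit transcendental numbers. Mahler \cite{Mah} proved the transcendence of the numbers obtained by concatenating the successive values of a polynomial. We obtain the analogue for successive iterates. Write $(z)_b$ for the base-$b$ expansion of a positive integer $z$.

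\begin{thm}\label{thmconcat}
Let $g\in\Z[X]$ have degree $d\geq 2$, and suppose that $g$ is not of the form $c(X-\gamma)^d+\gamma$. Let $z_0,z_1,\ldots$ be positive integers tending to infinity, with $z_{k+1}=g(z_k)$. Then the number with base-$b$ expansion $0.(z_0)_b(z_1)_b(z_2)_b\cdots$ is transcendental.
\end{thm}

For instance, Sylvester's sequence gives the transcendental decimal $0.2\,3\,7\,43\,1807\cdots$.

Our only deep tool is the $p$-adic Subspace Theorem. We apply it to a space of monomials modulo an equation, with a different basis at each place. This technique comes from work of Faltings and W\"ustholz \cite{FW}, Evertse and Ferretti \cite{EF}, and Corvaja and Zannier \cite{CZ1}. Linear problems about the integers nearest to sums of powers were treated by Corvaja and Zannier \cite{CZ2} and by Kulkarni, Mavraki and Nguyen \cite{KMN}. On the computational side, we count the parameters that a small set of variables can see. This is the method of Nechiporuk \cite{Nec}, in the algebraic form due to Kalorkoti \cite{Kal}. Related counts were used for determinants by Hrube\v{s} and Joglekar \cite{HJ}, and for circuits of small treewidth by de Oliveira Oliveira \cite{Oli}.

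The paper is arranged in the following way. Section \ref{secrel} contains the algebraic lemmas on polynomials in the truncations of $\xi$. In Section \ref{secind}, we combine them with the Subspace Theorem to prove Theorem \ref{thmblocks}. Theorems \ref{thmBP} and \ref{thmABP} are proved in Section \ref{secBP}, Theorem \ref{thmTW} in Section \ref{secTW}, and Theorem \ref{thmconcat} in Section \ref{seccon}.

\section{Polynomials in the truncations of an algebraic number}\label{secrel}

In this section, we attach two weights to a polynomial in the integers $\lfloor b^{n_i}\xi\rfloor$. One measures its terms at the real place, and the other at the primes dividing $b$. We show that the first weight always exceeds the second.

\begin{notn}\label{not1}
The following conventions are in force in Sections \ref{secrel} and \ref{secind}.
\begin{enumerate}
\item The number $\xi\in(0,1)$ is algebraic and irrational, $M\geq 1$ is an integer, and $\varepsilon>0$.
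\item The set $\mathcal{C}$ consists of the integer tuples $\bn=(n_1,\ldots,n_M)$ with $n_M>0$ and $n_i-n_{i-1}\geq\varepsilon n_M$ for all $i$, where $n_0=0$. We write $N=n_M$. Note that $N\to\infty$ along every infinite subset of $\mathcal{C}$.
\item For $\bn\in\mathcal{C}$, we put $A_i=\lfloor b^{n_i}\xi\rfloor$ and $y_i=A_i-b^{n_i}\xi$. Thus $|y_i|\leq 1$ and
$$B_i(\bn)=A_i-b^{n_i-n_{i-1}}A_{i-1},\qquad A_0=0.$$
We write $A=(A_1,\ldots,A_M)$ and $y=(y_1,\ldots,y_M)$.
\end{enumerate}
\end{notn}

The powers $b^{n_i}$ may satisfy multiplicative relations. We first express them in terms of independent parameters.

\begin{lem}\label{lemreduced}
Every infinite subset of $\mathcal{C}$ has an infinite subset $\mathcal{N}$ with the following property. There are an integer $s\geq 1$, integers $c_1,\ldots,c_M$, vectors $e_1,\ldots,e_M\in\Z^s$ and $\tau\in\R^s$, and for each $\bn\in\mathcal{N}$ a vector $t=t(\bn)\in\Z^s$, such that
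\begin{enumerate}
\item[(i)] $n_i=c_i+\langle e_i,t\rangle$ for $1\leq i\leq M$;
\item[(ii)] $|\langle e,t\rangle|\to\infty$ along $\mathcal{N}$, for every nonzero $e\in\Z^s$;
\item[(iii)] $t/N\to\tau$ along $\mathcal{N}$, and $0<\langle e_1,\tau\rangle<\cdots<\langle e_M,\tau\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an infinite subset whose affine span has the least possible dimension $s$. The integer points of that span can be written uniquely as $c+t_1v_1+\cdots+t_sv_s$ with $t\in\Z^s$, where $c,v_1,\ldots,v_s\in\Z^M$ are fixed and the $v_j$ are linearly independent. This gives (i), and it shows that $t=O(N)$.

If $e\neq 0$ and $\langle e,t\rangle$ took some value infinitely often, then an infinite subset would have a smaller affine span. Hence (ii) holds. Finally, pass to an infinite subset along which $t/N$ converges. The inequalities in (iii) follow from $n_i-n_{i-1}\geq\varepsilon N$.
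\end{proof}

We call such a set $\mathcal{N}$ \emph{reduced}. An infinite subset of a reduced set is reduced, with the same data.

\begin{notn}\label{not2}
Given a reduced set $\mathcal{N}$, we use the following further notation.
\begin{enumerate}
\item We put $R=\Q[U_1^{\pm1},\ldots,U_s^{\pm1}]$ and $u=(b^{t_1},\ldots,b^{t_s})$, and we write $X=(X_1,\ldots,X_M)$.
\item A \emph{monomial} is a product $m=U^eX^k$ with $e\in\Z^s$ and $k\in\Z_{\geq0}^M$. Its \emph{weight} is $\omega(m)=\langle e,\tau\rangle$. For a nonzero polynomial $F$, we let $\omega^+(F)$ and $\omega^-(F)$ be the largest and the smallest weight of a monomial occurring in $F$.
\item We put $L_i=\xi b^{c_i}U^{e_i}$ and $L=(L_1,\ldots,L_M)$, and we define
$$F^\sharp(U,X)=F(U,X+L),\qquad F^\flat(U,X)=F(U,X-L).$$
These substitutions are inverse to each other, and $F^\flat(u,A)=F(u,y)$.
\item A \emph{relation} on $\mathcal{N}$ is a nonzero $F\in R[X]$ such that $F(u,A)=0$ for infinitely many $\bn\in\mathcal{N}$.
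\end{enumerate}
\end{notn}

We normalise the $p$-adic absolute value by $|p|_p=1/p$. The $A_i$ are integers and $|y_i|\leq1$, so each monomial $m$ satisfies
\begin{equation}\label{eqsize}
|m^\flat(u,A)|\leq b^{(\omega(m)+o(1))N},\qquad \prod_{p\mid b}|m(u,A)|_p\leq b^{(-\omega(m)+o(1))N}
\end{equation}
along $\mathcal{N}$. These two bounds balance exactly. The next lemma supplies the gain that the Subspace Theorem needs, and it is the only place in the proof where the irrationality of $\xi$ is used.

\begin{lem}\label{lemgap}
If $F\in R[X]$ does not lie in $R$, then $\omega^+(F^\sharp)>\omega^-(F)$.
\end{lem}

\begin{proof}
Write $F=F_d+F_{d-1}+\cdots+F_0$, where $F_j$ is homogeneous of degree $j$ in $X$, and where $F_d\neq0$ and $d\geq1$. The part of $F^\sharp$ of degree $d$ in $X$ is $F_d$. The part of degree $d-1$ is
$$F_{d-1}+\xi D,\qquad\text{where}\quad D=\sum_{i=1}^M b^{c_i}U^{e_i}\frac{\partial F_d}{\partial X_i}.$$
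If some monomial of $F_d$ has weight greater than $\omega^-(F)$, we are done. So suppose that all monomials of $F_d$ have weight $\omega^-(F)$.

Every monomial in the $i$-th summand of $D$ then has weight $\omega^-(F)+\langle e_i,\tau\rangle$. These weights are distinct for distinct $i$, and at least one summand is nonzero. Hence $D$ contains a monomial of weight greater than $\omega^-(F)$. Since $F_{d-1}$ and $D$ have rational coefficients and $\xi$ is irrational, that monomial occurs in $F_{d-1}+\xi D$, and therefore in $F^\sharp$.
\end{proof}

Next we place $F$ in a finite-dimensional space that is stable under both substitutions, but is too small to contain a nontrivial multiple of $F$.

\begin{lem}\label{lemspace}
Let $1\leq r\leq M$, and let $F\in R[X_1,\ldots,X_r]$ with $F\notin R$. There is a finite set $\cM$ of at least three monomials in $U,X_1,\ldots,X_r$ whose real span $W$ has the following properties:
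\begin{enumerate}
\item[(i)] $F\in W$, and the maps $G\mapsto G^\sharp$ and $G\mapsto G^\flat$ send $W$ onto itself;
\item[(ii)] if $H\in R[X_1,\ldots,X_r]$ and $FH\in W$, then $H\in\Q$;
\item[(iii)] if the monomial $m_1$ occurs in $F^\sharp$, then $m_1\in\cM$, and $F$ together with the polynomials $m^\flat$ for $m\in\cM\setminus\{m_1\}$ is a basis of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\geq1$ bound the absolute values of all coordinates of $e_1,\ldots,e_M$. Let $\Lambda$ be the set consisting of the $s$ coordinate functions on $\Z^s$ and their negatives. For $\lambda\in\Lambda$, define
$$\deg_\lambda(U^eX^k)=\lambda(e)+K|k|,\qquad |k|=k_1+\cdots+k_r.$$
Extend $\deg_\lambda$ to nonzero polynomials by taking the maximum over the monomials that occur. As for any weighted degree, $\deg_\lambda(GH)=\deg_\lambda G+\deg_\lambda H$.

Let $\cM$ be the set of monomials $m$ in $U,X_1,\ldots,X_r$ with $\deg_\lambda m\leq\deg_\lambda F$ for all $\lambda\in\Lambda$. Adding the conditions for $\lambda$ and $-\lambda$ bounds $|k|$, and the conditions also bound $e$. Thus $\cM$ is finite. Some monomial $m$ of $F$ is divisible by a variable $X_i$, and then $m$, $m/X_i$ and $U_1m/X_i$ all belong to $\cM$. So $\cM$ has at least three elements.

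We have $\deg_\lambda L_i\leq K=\deg_\lambda X_i$, so neither substitution increases $\deg_\lambda$. As they are inverse to each other, (i) follows.

If $H\neq0$ and $FH\in W$, then $\deg_\lambda H\leq0$ for all $\lambda$. A monomial $U^eX^k$ of $H$ therefore has $k=0$ and $e=0$. This proves (ii).

By (i), the polynomials $m^\flat$ with $m\in\cM$ form a basis of $W$, and $F^\sharp\in W$. The coordinates of $F=(F^\sharp)^\flat$ in this basis are the coefficients of $F^\sharp$. The coordinate at $m_1^\flat$ is nonzero, which gives (iii).
\end{proof}

\section{Digit blocks are algebraically independent}\label{secind}

In this section, we show that any relation would produce a second one, and that a variable could then be eliminated. We use the following case of Schlickewei's $p$-adic form of Schmidt's Subspace Theorem; see \cite{Bilu} or \cite[Chapter 7]{BG}. Here $\|\cdot\|$ is the maximum norm.

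\begin{thm}[Subspace Theorem]\label{thmST}
Let $q\geq2$, and let $G_1,\ldots,G_q$ be linearly independent linear forms in $q$ variables with real algebraic coefficients. Let $S$ be a finite set of primes and let $\eta>0$. Then the nonzero vectors $\mathbf{z}\in\Z^q$ with
$$\prod_{i=1}^q\Big(|G_i(\mathbf{z})|\prod_{p\in S}|z_i|_p\Big)\leq\|\mathbf{z}\|^{-\eta}$$
lie in finitely many proper subspaces of $\Q^q$.
\end{thm}

We shall apply it twice, both times through the next lemma.

\begin{lem}\label{lemST}
Let $\mathcal{N}$ be reduced, and let $\cM'$ be a set of $q\geq2$ monomials whose weights have sum $\Omega$. Let $G_1,\ldots,G_q$ be polynomials with algebraic coefficients that form a basis of the real span of $\cM'$. Suppose that for some $\eta>0$ we have
$$\prod_{i=1}^q|G_i(u,A)|\leq b^{(\Omega-\eta)N}$$
for infinitely many $\bn\in\mathcal{N}$. Then the rational span of $\cM'$ contains a relation on $\mathcal{N}$.
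\end{lem}

\begin{proof}
Since $t=O(N)$, there is a fixed integer $h$ such that the vector
$$\mathbf{z}=\big(b^{hN}m(u,A)\big)_{m\in\cM'}$$
has integer coordinates. We have $\|\mathbf{z}\|\leq b^{O(N)}$. Also $\mathbf{z}\neq0$ for large $N$, because then all $A_i$ are positive.

Regard the $G_i$ as linear forms in the monomials of $\cM'$, and let $S$ be the set of primes dividing $b$. The factor $b^{hN}$ does not change the product in Theorem \ref{thmST}. By the hypothesis and the second bound in \eqref{eqsize}, this product is at most $b^{-\eta N/2}$ for infinitely many $\bn$. It is then at most $\|\mathbf{z}\|^{-\eta'}$ for some fixed $\eta'>0$. Hence one nonzero rational linear form vanishes at $\mathbf{z}$ for infinitely many $\bn$, and this form is the required relation.
\end{proof}

\begin{prop}\label{propnorel}
There is no relation on a reduced set.
\end{prop}

\begin{proof}
Suppose that there is a relation on $\mathcal{N}$. Choose one, say $F$, that lies in $R[X_1,\ldots,X_r]$ with $r\geq0$ as small as possible.

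By Lemma \ref{lemreduced}(ii), when a nonzero element of $R$ is evaluated at $u$ and $N$ is large, one of its terms is larger in absolute value than all the others together. So $R$ contains no relation, and $r\geq1$.

The ring $R[X_1,\ldots,X_r]$ is a unique factorisation domain, and one of the irreducible factors of $F$ is again a relation. We may therefore take $F$ to be irreducible. It has positive degree in $X_r$, by the choice of $r$. After shrinking $\mathcal{N}$, we may assume that $F(u,A)=0$ for all $\bn\in\mathcal{N}$. There is still no relation in $R[X_1,\ldots,X_{r-1}]$.

We claim that $F$ divides every relation $G\in R[X_1,\ldots,X_r]$ on $\mathcal{N}$. If it does not, then by Gauss's lemma $F$ and $G$ are coprime as polynomials in $X_r$ over the fraction field of $R[X_1,\ldots,X_{r-1}]$. The ideal $(F,G)$ then contains a nonzero element of $R[X_1,\ldots,X_{r-1}]$. That element is a relation, which is impossible. This proves the claim.

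Now take $\cM$ and $W$ from Lemma \ref{lemspace}. Let $m_0$ be a monomial of $F$ of least weight, and let $m_1$ be a monomial of $F^\sharp$ of greatest weight. By Lemma \ref{lemgap},
$$\delta:=\omega(m_1)-\omega(m_0)>0.$$
Put $\cM'=\cM\setminus\{m_0\}$, and let $\Omega$ be the sum of the weights of its elements. For $m\in\cM\setminus\{m_1\}$, put
$$G_m=m^\flat-\gamma_mF,$$
where $\gamma_m\in\Q(\xi)$ is chosen so that $m_0$ does not occur in $G_m$. By Lemma \ref{lemspace}(iii), these $|\cM|-1$ polynomials are linearly independent, so they form a basis of the real span of $\cM'$. Since $F(u,A)=0$, the first bound in \eqref{eqsize} gives
$$\prod_{m\neq m_1}|G_m(u,A)|=\prod_{m\neq m_1}|m^\flat(u,A)|\leq b^{(\Omega-\delta+o(1))N}.$$

Lemma \ref{lemST} now provides a relation $G$ in the span of $\cM'$. By the claim, $F$ divides $G$. By Lemma \ref{lemspace}(ii), $G$ is a nonzero rational multiple of $F$. But $m_0$ occurs in $F$ and not in $G$, a contradiction.
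\end{proof}

A second use of Lemma \ref{lemST} turns this non-vanishing statement into a lower bound.

\begin{thm}\label{thmsize}
Let $P\in\Q[X_1,\ldots,X_M]$ be nonzero, and put
$$d_P(\bn)=\max_k\sum_{i=1}^Mk_i(n_i-n_{i-1}),$$
where $X^k$ runs over the monomials of $P$. Then, for every $\eta>0$, all but finitely many $\bn\in\mathcal{C}$ satisfy
$$|P(B_1(\bn),\ldots,B_M(\bn))|\geq b^{d_P(\bn)-\eta N}.$$
\end{thm}

\begin{proof}
We may assume that $P$ is not constant. Suppose that the inequality fails on an infinite set $\mathcal{N}$, which we may take to be reduced. With $c_0=0$ and $e_0=0$, put
$$V_i=b^{c_i-c_{i-1}}U^{e_i-e_{i-1}},\qquad\delta_i=\langle e_i-e_{i-1},\tau\rangle>0.$$
Then $d_P(\bn)/N$ tends to $\Delta:=\max_k\sum_ik_i\delta_i$. The polynomial
$$F=P(X_1,\ X_2-V_2X_1,\ \ldots,\ X_M-V_MX_{M-1})$$
does not lie in $R$, because the substitution is invertible. It satisfies $F(u,A)=P(B_1(\bn),\ldots,B_M(\bn))$. Since $L_1=\xi V_1$, and $L_i=V_iL_{i-1}$ for $i\geq2$, we have
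$$F^\sharp=P(X_1+\xi V_1,\ X_2-V_2X_1,\ \ldots,\ X_M-V_MX_{M-1}).$$
The contribution of a monomial $X^k$ of $P$ to $F^\sharp$ has a single term of greatest weight. This term is a nonzero multiple of
$$V_1^{k_1}\cdots V_M^{k_M}X_1^{k_2}\cdots X_{M-1}^{k_M},$$
and its weight is $\sum_ik_i\delta_i$. The terms of weight $\Delta$ obtained in this way do not cancel, since $k_2,\ldots,k_M$ and $\Delta$ determine $k_1$. So $F^\sharp$ contains a monomial $m_1$ of weight $\Delta$.

Take $\cM$ from Lemma \ref{lemspace}, with $r=M$, and let $\Omega$ be the sum of the weights of its elements. By our assumption and \eqref{eqsize},
$$|F(u,A)|\prod_{m\in\cM\setminus\{m_1\}}|m^\flat(u,A)|\leq b^{(\Delta-\eta+o(1))N}\,b^{(\Omega-\Delta+o(1))N}=b^{(\Omega-\eta+o(1))N}.$$
Lemmas \ref{lemspace}(iii) and \ref{lemST} then give a relation on $\mathcal{N}$, contrary to Proposition \ref{propnorel}.
\end{proof}

The exponent $d_P(\bn)$ cannot be improved, since $0\leq B_i(\bn)<b^{n_i-n_{i-1}}$.

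\begin{proof}[Proof of Theorem \ref{thmblocks}]
Write $P=\sum_j\gamma_jP_j$, where the $\gamma_j\in\C$ are linearly independent over $\Q$ and the $P_j$ are nonzero polynomials with rational coefficients. An integer zero of $P$ is a zero of $P_1$, so the result follows from Theorem \ref{thmsize}.
\end{proof}

\section{Application to branching programs and formulas}\label{secBP}

In this section, we show that a small program would place the digit blocks of $\xi$ in a family with too few parameters.

\begin{notn}\label{not3}
The following conventions are in force in Sections \ref{secBP} and \ref{secTW}.
\begin{enumerate}
\item The number $\xi\in(0,1)$ is algebraic and irrational, and $J$ is a positive integer.
\item We identify $h=(h_0,\ldots,h_{J-1})\in\{0,1\}^J$ with the integer $\sum_jh_j2^j$.
\item For $k\geq0$, we put
$$\beta_k(h)=\sum_{0\leq n<2^k}a(2^kh+n)\,b^{2^k-1-n}.$$
The vector $\beta_k=(\beta_k(h))_h\in\Z^{2^J}$ lists the first $2^J$ blocks of $2^k$ digits of $\xi$.
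\end{enumerate}
\end{notn}

\begin{lem}\label{lemparam}
Suppose that we are given finitely many polynomial maps $\Phi_j:\C^{d_j}\to\C^{2^J}$, each with $d_j<2^J$. Then, for all large $k$, the vector $\beta_k$ is not in the image of any $\Phi_j$.
\end{lem}

\begin{proof}
The $2^J$ coordinates of $\Phi_j$ are algebraically dependent, so a nonzero polynomial vanishes on the image of $\Phi_j$. Apply Theorem \ref{thmblocks} to this polynomial, with $M=2^J$, $\varepsilon=2^{-J}$ and $n_i=2^ki$.
\end{proof}

The blocks are, up to a common factor, values of the multilinear polynomial $f_\ell$.

\begin{lem}\label{lemeval}
Put $\pi_i=1/(b^{2^i}+1)$ and $\rho_k=\prod_{i<k}(b^{2^i}+1)$. If $k+J\leq\ell$, then
$$\beta_k(h)=\rho_k\,f_\ell(\pi_0,\ldots,\pi_{k-1},h_0,\ldots,h_{J-1},0,\ldots,0).$$
\end{lem}

\begin{proof}
By multilinearity, the value of $f_\ell$ on the right equals
$$\sum_{x\in\{0,1\}^k}a_\ell(x,h,0,\ldots,0)\prod_{i<k}\pi_i^{x_i}(1-\pi_i)^{1-x_i}.$$
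If $n=\sum_{i<k}x_i2^i$, then the product in this sum is
$$\rho_k^{-1}\prod_{i<k}b^{2^i(1-x_i)}=\rho_k^{-1}b^{2^k-1-n}.\qedhere$$
\end{proof}

We can now prove the main result of this section. No bound is placed on the size of the matrices or on their entries.

\begin{thm}\label{thmdet}
There is an integer $k_0$, depending only on $\xi$, $b$ and $J$, with the following property. If
$$f_\ell=\det(C+x_0C_0+\cdots+x_{\ell-1}C_{\ell-1})$$
for complex square matrices $C,C_0,\ldots,C_{\ell-1}$, then
\begin{equation}\label{eqwindow}
\rk C_k+\cdots+\rk C_{k+J-1}\geq\sqrt{2^J-1}\qquad(k_0\leq k\leq\ell-J).
\end{equation}
Consequently, if $r(\ell)$ is the least value of $\sum_i\rk C_i$ over all such representations, then $r(\ell)/\ell\to\infty$.
\end{thm}

\begin{proof}
Let $\mathbf{r}=(r_0,\ldots,r_{J-1})$ be a tuple of nonnegative integers with sum $r$. Let $D_{\mathbf{r}}(h)$ be the $r\times r$ diagonal matrix in which $h_0$ appears $r_0$ times, then $h_1$ appears $r_1$ times, and so on. Define a polynomial map from $\C\times\C^{r\times r}$ to $\C^{2^J}$ by
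$$\Phi_{\mathbf{r}}(\gamma,Z)=\big(\gamma\det(I_r+D_{\mathbf{r}}(h)Z)\big)_{h\in\{0,1\}^J}.$$
Only finitely many tuples $\mathbf{r}$ satisfy $1+r^2<2^J$. By Lemma \ref{lemparam}, we can choose $k_0$ so that, for $k\geq k_0$, the vector $\beta_k$ lies in the image of none of the corresponding maps. We also take $k_0$ so large that $\beta_k(0)=\lfloor b^{2^k}\xi\rfloor$ is nonzero for $k\geq k_0$.

Now take a representation of $f_\ell$, let $k_0\leq k\leq\ell-J$, and put $C'=C+\sum_{i<k}\pi_iC_i$. Lemma \ref{lemeval} gives
$$\beta_k(h)=\rho_k\det\Big(C'+\sum_{j<J}h_jC_{k+j}\Big).$$
Taking $h=0$ shows that $C'$ is invertible. Let $r_j=\rk C_{k+j}$, and factor $C_{k+j}=S_jT_j$, where $S_j$ has $r_j$ columns and $T_j$ has $r_j$ rows. Place the $S_j$ side by side to form a matrix $S$, and stack the $T_j$ to form a matrix $T$. Then $\sum_jh_jC_{k+j}=SD_{\mathbf{r}}(h)T$. The identity $\det(I+YZ)=\det(I+ZY)$ yields
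$$\beta_k(h)=\rho_k\det(C')\det\big(I_r+D_{\mathbf{r}}(h)\,T(C')^{-1}S\big).$$
So $\beta_k$ lies in the image of $\Phi_{\mathbf{r}}$. By the choice of $k_0$, we must have $1+r^2\geq2^J$, which is \eqref{eqwindow}.

Summing \eqref{eqwindow} over $\lfloor(\ell-k_0)/J\rfloor$ disjoint ranges of indices, we find that
$$\liminf_{\ell\to\infty}\frac{r(\ell)}{\ell}\geq\frac{\sqrt{2^J-1}}{J}.$$
This holds for every $J$, and the last assertion follows.
\end{proof}

\begin{defn}
An \emph{algebraic branching program} is a directed acyclic graph with a source and a sink, whose edges are labelled by affine forms over $\C$ in $x_0,\ldots,x_{\ell-1}$. It computes the sum, over all paths from the source to the sink, of the product of the labels on the path. Its \emph{size} is the total number of occurrences of variables in the labels. The \emph{size} of an arithmetic formula, built from variables and complex constants by addition and multiplication, is its number of occurrences of variables.
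\end{defn}

Constants are free of charge in both models. The reductions below are standard; the one to determinants is due to Valiant \cite{Val}.

\begin{proof}[Proof of Theorem \ref{thmABP}]
A formula becomes an algebraic branching program of the same size if products are realised in series and sums in parallel. So consider an algebraic branching program of size $s$ for $f_\ell$, and let $E$ be its weighted adjacency matrix.

The graph is acyclic, so $E$ is nilpotent and $\det(I-E)=1$. The polynomial $f_\ell$ is the entry of $(I-E)^{-1}=I+E+E^2+\cdots$ indexed by the source and the sink. By Cramer's rule it is, up to sign, a minor of $I-E$, and the sign can be absorbed into one row. In this representation, the rank of $C_i$ is at most the number of labels in which $x_i$ occurs. Hence $s\geq r(\ell)$, and Theorem \ref{thmdet} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBP}]
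Take a read-once branching program for $a_\ell$ with $s$ vertices. At each vertex labelled $x_i$, replace the edge labels $1$ and $0$ by $x_i$ and $1-x_i$. Join each sink to one new sink by an edge labelled with its digit. This gives an algebraic branching program of size at most $2s$, and the polynomial that it computes agrees with $a_\ell$ on $\{0,1\}^\ell$. That polynomial is multilinear, since no path reads a variable twice. It is therefore $f_\ell$, and the result follows from Theorem \ref{thmABP}.
\end{proof}

\section{Application to circuits of bounded treewidth}\label{secTW}

In this section, we show that a circuit of bounded treewidth describes the $2^J$ coordinates of $\beta_k$ with only $O(J)$ parameters.

\begin{defn}
Let $\Sigma$ be a finite alphabet containing $0,\ldots,b-1$. A \emph{circuit} over $\Sigma$ is a directed acyclic graph with a designated output vertex. It has one input vertex, of in-degree zero, for each variable $x_i$. Every other vertex is a \emph{gate}: it has at most two predecessors and computes an arbitrary $\Sigma$-valued function of their values.
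\end{defn}

\begin{defn}
A \emph{tree decomposition} of a graph is a tree with a set of vertices of the graph, called a \emph{bag}, attached to each node. The two ends of each edge of the graph must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{treewidth} of the graph is the least $w$ for which there is a tree decomposition with all bags of size at most $w+1$. For a circuit, the directions of the edges are ignored.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thmTW}]
Fix $w$, and choose $J$ so large that
\begin{equation}\label{eqJ}
8J\,|\Sigma|^{6(w+1)}<2^J.
\end{equation}
Suppose that $\ell\geq J$ and that $a_\ell$ is computed by a circuit of treewidth at most $w$, with vertex set $V$. Put $k=\ell-J$. We shall show that $k$ is bounded.

We first write $\beta_k$ as a sum of products of local factors. For an assignment $\sigma\in\Sigma^V$ and a vertex $v$, define $\varphi_v(\sigma)$ as follows.
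\begin{itemize}
\item If $v$ is a gate, then $\varphi_v(\sigma)=1$ when $\sigma(v)$ is the value that $v$ computes from the values of $\sigma$ at its predecessors, and $\varphi_v(\sigma)=0$ otherwise.
\item If $v$ is the input $x_i$ with $i<k$, then $\varphi_v(\sigma)=b^{2^i(1-\sigma(v))}$ when $\sigma(v)\in\{0,1\}$, and $\varphi_v(\sigma)=0$ otherwise.
\item If $v$ is the input $x_i$ with $i\geq k$, then $\varphi_v(\sigma)=1$.
\end{itemize}
At the output vertex $v$, we further multiply $\varphi_v(\sigma)$ by $\sigma(v)$ if this is a digit, and by $0$ if it is not. Each input has exactly one extension to $V$ that is consistent with all gates. Hence
\begin{equation}\label{eqsum}
\beta_k(h)=\sum_{\sigma}\prod_{v\in V}\varphi_v(\sigma),
\end{equation}
where the sum is over all $\sigma\in\Sigma^V$ with $\sigma(x_{k+j})=h_j$ for $0\leq j<J$.

Take a tree decomposition with bags of size at most $w+1$. By splitting nodes and repeating their bags, we may assume that every node has degree at most three. Add to each bag the predecessors of its vertices. The result is again a tree decomposition, because the subtree of a vertex meets the subtree of each of its successors. The new bags have size at most $3(w+1)$. Each factor $\varphi_v$ depends only on the values of $\sigma$ in one bag, and we assign it to a node with such a bag.

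For each of $x_k,\ldots,x_{\ell-1}$, mark a node whose bag contains it. Let $T$ consist of the marked nodes together with the nodes of degree three in the smallest subtree containing them. This subtree has at most $J$ leaves, so $|T|\leq2J$. Deleting $T$ from the whole tree leaves at most $6J$ components. Each component is adjacent to at most two nodes of $T$. Indeed, the paths between three such nodes would branch at a node of the component, and that node would belong to $T$.

We call these components, and also the single nodes of $T$, the \emph{pieces}. There are at most $8J$ pieces. Let $Z$ be the union of the bags at the nodes of $T$. If the piece $c$ is a node of $T$, let $Z_c$ be its bag. If it is a component, let $Z_c$ be the union of the bags at the adjacent nodes of $T$. Then
$$|Z|\leq6J(w+1),\qquad|Z_c|\leq6(w+1).$$
By the subtree condition, a vertex outside $Z$ occurs in the bags of only one piece. For the same reason, a vertex of $Z$ that occurs in a bag of the piece $c$ lies in $Z_c$. In \eqref{eqsum}, we may therefore sum over the values at the vertices outside $Z$ separately in each piece. This gives functions $\psi_c:\Sigma^{Z_c}\to\Z$ such that
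$$\beta_k(h)=\sum_{\sigma}\prod_c\psi_c(\sigma|_{Z_c}),$$
where the sum is now over all $\sigma\in\Sigma^Z$ with $\sigma(x_{k+j})=h_j$ for $0\leq j<J$.

Regard the values of the functions $\psi_c$ as independent variables. The last formula puts $\beta_k$ in the image of a polynomial map in at most $8J|\Sigma|^{6(w+1)}$ variables. This map is determined by the set $Z$, its subsets $Z_c$, and its $J$ distinguished elements $x_k,\ldots,x_{\ell-1}$. Up to relabelling, these data range over a finite set that does not depend on $\ell$ or on the circuit. By \eqref{eqJ} and Lemma \ref{lemparam}, the integer $k$ is bounded. Thus circuits of treewidth at most $w$ compute $a_\ell$ for only finitely many $\ell$.
\end{proof}

\section{Application to concatenations of iterates}\label{seccon}

In this section, we prove Theorem \ref{thmconcat}. Consecutive blocks satisfy a polynomial relation by construction, so most of the work lies in excluding rational values.

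\begin{proof}[Proof of Theorem \ref{thmconcat}]
Let $m_k$ be the number of base-$b$ digits of $z_k$. Then $m_k\to\infty$ and $m_{k+1}=dm_k+O(1)$, so $m_k/d^k$ stays between two positive constants. Let $\theta_k\in(0,1]$ be the value of $0.(z_k)_b(z_{k+1})_b\cdots$. We have
\begin{equation}\label{eqtheta}
z_k=\theta_kb^{m_k}-\theta_{k+1}.
\end{equation}

Suppose first that $\theta_0$ is rational. By \eqref{eqtheta}, the $\theta_k$ have a common denominator, so they take finitely many values. Put $\nu_k=m_{k+1}-dm_k$. The equation $g(z_k)=z_{k+1}$ says that
\begin{equation}\label{eqpoly}
g(\theta_kY-\theta_{k+1})=\theta_{k+1}b^{\nu_k}Y^d-\theta_{k+2}
\end{equation}
at $Y=b^{m_k}$. The tuple $(\theta_k,\theta_{k+1},\theta_{k+2},\nu_k)$ takes finitely many values, so for each large $k$ its value recurs infinitely often. For such $k$, equation \eqref{eqpoly} is an identity in $Y$.

It follows that $g$ has a single critical point $\gamma$, and that $g=c(X-\gamma)^d+g(\gamma)$ for some $c$. Moreover, $\gamma=-\theta_{k+1}$ and $g(\gamma)=-\theta_{k+2}$ for all large $k$. Hence $g(\gamma)=\gamma$, contrary to the hypothesis. So $\theta_0$ is irrational.

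Now take $\xi=\theta_0$ and $M=3$, and for $k\geq1$ put
$$n_1=m_0+\cdots+m_{k-1},\qquad n_2=n_1+m_k,\qquad n_3=n_2+m_{k+1}.$$
There is an $\varepsilon>0$, independent of $k$, such that $n_i-n_{i-1}\geq\varepsilon n_3$ for $i=1,2,3$. We have $B_2(\bn)=z_k$ and $B_3(\bn)=z_{k+1}$, so the polynomial $X_3-g(X_2)$ vanishes at the blocks for every $k$. By Theorem \ref{thmblocks}, the irrational number $\theta_0$ is not algebraic.
\end{proof}

\end{document}
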